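\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Complements of the caustics of $E_7$ and $E_8$]{The homology of the complements of caustics\\ for the real singularities $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the integral homology of the complement of the caustic for the real singularities $E_7$ and $E_8$, the two simple singularities for which it was unknown. Every component has the homology of a point or of a circle, and the first homology groups are $\ZZ^5$ and $\ZZ^7$, as conjectured by Vassiliev. The proof cancels extrema against saddles by means of the Lyashko--Looijenga map, and shows that the only homological obstruction to doing so is the elliptic umbilic $D_4^-$.

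Moreover, the first cohomology of each component is generated by the winding number of the saddles.
\end{abstract}
\maketitle

\section{Introduction}

Let $f(x,y)$ be a real simple singularity with Milnor number $\mu$, and let $F_\lambda$, $\lambda\in X=\RR^\mu$, be its miniversal deformation. The \emph{caustic} $\mathcal C\subset X$ consists of those $\lambda$ for which $F_\lambda$ has a degenerate real critical point. Continuing the work of Thom and Arnold on caustics of small dimension, Sedykh \cite{Se1,Se2} described $X\setminus\mathcal C$ for the types $A_\mu$, $D_\mu$ and $E_6$. In these cases every component is contractible or homotopy equivalent to a circle.

The remaining types $E_7$ and $E_8$ were studied by Vassiliev \cite{Va}. With the help of a computer enumeration, he showed that there are $10$ and $15$ components respectively, distinguished by the numbers of minima and maxima. He proved that the components in which all critical points are real are homeomorphic to convex domains. He also found a class in $H^1$, the winding number of the saddles, which is nonzero on at least $5$ and $7$ components. This led him to the following.

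\begin{conj}[{\cite[Conjecture 1]{Va}}]
For $E_7$ and $E_8$ we have $H_j(X\setminus\mathcal C)=0$ for $j>1$, and $H_1(X\setminus\mathcal C)$ is isomorphic to $\ZZ^5$ and $\ZZ^7$ respectively.
\end{conj}

Our aim is to prove this conjecture. Let $U_{p,q}\subset X\setminus\mathcal C$ be the set of Morse functions with exactly $p$ minima and $q$ maxima. The difficulty with $U_{p,q}$ is that it is defined by the \emph{absence} of further critical points. We therefore compare it with the manifold $X_{p,q}$ of functions with $p$ marked minima and $q$ marked maxima, whose other critical points are arbitrary. Let $S_{p,q}\subset X_{p,q}$ be the locus where the unmarked real critical points are saddles and one point of type $D_4^-$. Our first result says that $S_{p,q}$ accounts for the whole difference between $X_{p,q}$ and $U_{p,q}$.

\begin{thm}[Theorem \ref{thm:reduction}]
For $E_7$ and $E_8$ we have $H_j(X_{p,q},U_{p,q})\cong H_c^{\mu-j-1}(S_{p,q})$ for all $j$.
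\end{thm}

The spaces $X_{p,q}$ and $S_{p,q}$ turn out to be contractible whenever they are nonempty. This gives our second result.

\begin{thm}[Theorem \ref{thm:main}, Corollaries \ref{cor:conj} and \ref{cor:winding}]
Let $f$ be of type $E_7$ or $E_8$. A component of $X\setminus\mathcal C$ has the integral homology of a circle if its functions have two or three saddles, and that of a point otherwise. In particular, the conjecture holds. The first cohomology of each component is generated by the winding number of the saddles.
\end{thm}

The last assertion was also conjectured in \cite[Section 1]{Va}. The proof uses no computer, and it recovers the numbers $10$ and $15$. It concerns homology only; we do not determine the fundamental groups of all components.

The main tool is the correspondence between fibres of the Lyashko--Looijenga map and factorizations of a Coxeter element \cite{Lo1,Ly,De,Be}. Moving critical values along the real axis is an established way of constructing real Morsifications; see \cite{Lo2,Va}. The interplay between complex conjugation and vanishing cycles goes back to A'Campo and Gusein-Zade \cite{AC,GZ}. Here we use these ideas to raise all minima at once until they merge with other critical points, and we show that the fibres of this operation are products of half-open intervals.

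\bigskip
\noindent{\bf Notation.}
Homology has integer coefficients, and $H_c^*$ denotes sheaf cohomology with compact supports. The words \emph{minimum}, \emph{maximum}, \emph{extremum} and \emph{saddle} always refer to nondegenerate real critical points. A \emph{weak minimum} (resp.\ \emph{weak maximum}) is a real critical point with positive (resp.\ negative) semidefinite Hessian. For a set $I$ of pairwise orthogonal roots, $s_I$ is the product of the corresponding reflections.

\section{Preliminaries}

\subsection{Simple singularities}
We recall some standard facts; see \cite{AGV}. Let $f$ be a real simple singularity in two variables, in weighted homogeneous normal form. Its miniversal deformation $F_\lambda$ is obtained by adding monomials of lower weight, including the constant. We write $X(f)=\RR^\mu$ for the real base. The gradient map of $F_\lambda$ is proper. The function $F_\lambda$ has $\mu$ critical points in $\CC^2$, counted with multiplicity, and all of them are simple. The Hessian of a simple critical point vanishes exactly in types $D$ and $E$.

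The \emph{index} $\ind\xi$ of a real critical point $\xi$ is the local degree of the gradient. It equals $1$ minus the number of real branches of the level curve. For a simple critical point we have $-2\le\ind\xi\le1$, and $\ind\xi=1$ only for $\pm(x^{2j}+y^2)$. A point of type $A_2$ has index $0$, and $D_4^-$ is the real form of $D_4$ of index $-2$. The indices of the real critical points of $F_\lambda$ add up to $\ind f$.

By versality, $X(f)$ has a \emph{local product structure}. Near $\lambda$ it is the product of the bases $X(\xi)$ for the real critical points $\xi$ of $F_\lambda$ and of the complex bases for the conjugate pairs of non-real ones. The critical points and critical values of nearby functions are those of the factors.

\begin{lem}\label{lem:top}
If no real critical point of $F_\lambda$ has a larger value than a minimum $m$, then $m$ is the only real critical point. The analogous statement holds for maxima.
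\end{lem}
\begin{proof}
For $u$ slightly larger than $F_\lambda(m)$, the component of $m$ in $\{F_\lambda\le u\}$ is a compact disc with no other critical point. The gradient is proper, so the gradient flow shows that this remains true for all larger $u$. The union of these discs is open and closed in $\RR^2$.
\end{proof}

\subsection{The Lyashko--Looijenga map}
For $\lambda\in\CC^\mu$, let $LL(\lambda)$ be the multiset of critical values of $F_\lambda$. The surfaces $\{F_\lambda(x,y)+z^2=u\}$ form a fibre bundle over $\CC\setminus LL(\lambda)$. For $\operatorname{Re}u\ll0$, their second homology groups are identified with one lattice $L$, independent of $\lambda$. We give $L$ the negative $(\,,)$ of the intersection form. The vanishing cycles form a root system of the same type as $f$. Let $W$ be its Weyl group, and put $\ell(w)=\operatorname{rank}(1-w)$ for $w\in W$.

Take the base point far to the left on the real axis, and let
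\[
\rho_\lambda\colon\pi_1(\CC\setminus LL(\lambda))\longrightarrow W
\]
send a loop to the inverse of its monodromy. This is a homomorphism when loops are composed from left to right. A large counterclockwise loop is sent to a Coxeter element $c$ which does not depend on $\lambda$.

\begin{prop}[{\cite{Lo1,Ly,De}, \cite[Theorems 5.3 and 7.20]{Be}}]\label{prop:LL}
The map $LL$ is proper. Fix a multiset of size $\mu$ with distinct elements $u_1,\dots,u_j$ of multiplicities $\mu_1,\dots,\mu_j$, and a distinguished system of loops $\gamma_1,\dots,\gamma_j$ around them. Then $\lambda\mapsto(\rho_\lambda(\gamma_1),\dots,\rho_\lambda(\gamma_j))$ is a bijection from the fibre of $LL$ to the set of factorizations
\[
c=v_1\cdots v_j,\qquad v_i\in W,\quad \ell(v_i)=\mu_i .
\]
The roots in the image of $1-v_i$ form a root system with Coxeter element $v_i$. Its irreducible components are the systems $R_\xi$ of vanishing cycles of the critical points $\xi$ with value $u_i$.\qed
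\end{prop}

The statement in \cite{Be} is for the orbit space of $W$, which is identified with the base of the deformation by the theorem of Arnold and Brieskorn. Properness and injectivity give a criterion for convergence. We have $\lambda_n\to\lambda$ if and only if $LL(\lambda_n)\to LL(\lambda)$ and, on each loop avoiding $LL(\lambda)$, eventually $\rho_{\lambda_n}=\rho_\lambda$.

\begin{lem}\label{lem:orth}
Let $v$ be a Coxeter element of a simply laced root system, and let $b$ be an isometry with $b^2=1$ and $bvb=v^{-1}$. Fix a sign $\varepsilon$. Then the roots $\beta$ with $b\beta=\varepsilon\beta$, taken up to sign, are pairwise orthogonal. For any set $I$ of them, we have $\ell(s_Iv)=\ell(vs_I)=\ell(v)-|I|$.
\end{lem}
\begin{proof}
Put $\omega_\beta=(1-v)^{-1}\beta$ and $\langle\beta,\beta'\rangle=(\omega_\beta,\beta')$. This number is an integer, since $1-v$ maps the weight lattice onto the root lattice. We have
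\[
\langle\beta,\beta'\rangle+\langle\beta',\beta\rangle=(\beta,\beta'),\qquad
\langle b\beta,b\beta'\rangle=\langle\beta',\beta\rangle .
\]
For non-proportional roots in the same eigenspace of $b$, the product $(\beta,\beta')=2\langle\beta,\beta'\rangle$ is therefore even, and so it is zero. Since $\langle\beta,\beta\rangle=1$, we get $s_I\omega_\beta=\omega_\beta-\beta=v\omega_\beta$ for $\beta\in I$. Thus $s_Iv$ fixes $|I|$ independent vectors. Its length is at least $\ell(v)-|I|$, and it is conjugate to $vs_I$.
\end{proof}

\section{Real critical values}

In this section $f$ is any real simple singularity and $\lambda$ is real.

\subsection{Levels and labels}
A \emph{level} of $\lambda$ is a real critical value of $F_\lambda$. Note that a level may carry non-real critical points. Let $u_1<\dots<u_j$ be the levels. We join the base point to each of them by a path running just above the real axis, below all critical values in the upper half-plane. This defines the \emph{labels} $v_1,\dots,v_j\in W$, and the root system $R_\xi$ of each critical point $\xi$ on a level.

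Let $a$ be the action of complex conjugation on $L$, and put $a_i=av_1\cdots v_i$. The product $v_1\cdots v_i$ corresponds to a loop which goes out below $u_1,\dots,u_i$ and returns above them. Hence $a_i$ is complex conjugation on the fibre just to the right of $u_i$, transported along the upper path. In particular $a_i^2=1$. Both $a_{i-1}$ and $a_i$ conjugate $v_i$ to its inverse. They permute the systems $R_\xi$ on the level $u_i$ in the same way as complex conjugation permutes the points $\xi$.

Let $\beta$ be the root of a nondegenerate real critical point on the level $u_i$. Just below the level, the vanishing sphere lies in $\RR^r\times\sqrt{-1}\,\RR^{3-r}$, where $r$ is the Morse index. Therefore
\begin{equation}\label{eq:sign}
a_{i-1}\beta=-\beta,\ \ a_i\beta=\beta\ \text{ for an extremum},\qquad
a_{i-1}\beta=\beta,\ \ a_i\beta=-\beta\ \text{ for a saddle}.
\end{equation}

\begin{prop}\label{prop:move}
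Suppose that $v_1\cdots v_j=v'_1\cdots v'_{j'}$, where $v'_i\ne1$, $\sum\ell(v'_i)=\sum\ell(v_i)$ and $(av'_1\cdots v'_i)^2=1$ for all $i$. Let $u'_1<\dots<u'_{j'}$. Then there is a unique real $\lambda'$ which has these levels and labels, the same non-real critical values as $\lambda$, and the same monodromy along loops in the upper and lower half-planes.
\end{prop}
\begin{proof}
Proposition \ref{prop:LL} gives a unique complex $\lambda'$. Since $\rho_{\overline{\lambda'}}(\bar\gamma)=a\rho_{\lambda'}(\gamma)a$, the point $\lambda'$ is real if and only if $\rho_{\lambda'}(\bar\gamma)=a\rho_{\lambda'}(\gamma)a$ on generators $\gamma$. For loops in the half-planes this holds because $\lambda$ is real. For the symmetric loop around $u_1',\dots,u_i'$ it says that $(av'_1\cdots v'_i)^2=1$.
\end{proof}

We may thus slide levels, merge consecutive levels by multiplying their labels, and split a conjugation invariant set of critical points off its level in either direction. Each of these operations is a continuous path in $X(f)$.

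Two critical points on levels are called \emph{adjacent} if their root systems are not orthogonal. When two levels merge, adjacent points merge into one critical point. Non-adjacent points can pass each other, and this changes neither their root systems nor their real types.

\begin{rem}\label{rem:convex}
Suppose that all critical values of $F_\lambda$ are real. The functions obtained from $F_\lambda$ by sliding and passing are parametrized by their critical values, subject only to one strict inequality for each adjacent pair. So they form a convex set.
\end{rem}

\subsection{Extrema}
Each statement about minima below has a counterpart for maxima, with ``above'' and ``below'' exchanged. The proofs are the same.

\begin{lem}\label{lem:adj}
Let a minimum $m$ and a critical point $\eta$ be adjacent and lie on consecutive levels. If $\eta$ lies above $m$, then $\eta$ is real and is not an extremum. If $\eta$ lies below $m$, then $\eta$ is not real.
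\end{lem}
\begin{proof}
Split $m$ and $\{\eta,\bar\eta\}$ off their levels towards each other, and merge them into a real critical point $\xi$. Just before the merging we have a function in $X(\xi)$ whose only critical points are $m$, $\eta$ and $\bar\eta$.

If $\eta$ is real, it lies above $m$ by Lemma \ref{lem:top}. It is not an extremum, since $\ind\xi\le1$.

If $\eta$ is not real, then $\ind\xi=1$, so the function is $g(x)+y^2$ with $g$ monic of even degree $2j$. The polynomial $g-g(\eta)$ has two conjugate roots of multiplicity $j$, so it is positive on $\RR$. Hence $\eta$ lies below $m$.
\end{proof}

For a weak minimum, resp.\ a weak maximum, $\xi$ on the level $u_i$, define
\[
\Pi^-(\xi)=\{\beta\in R_\xi\mid a_{i-1}\beta=-\beta\}/\pm,\qquad
\Pi^+(\xi)=\{\beta\in R_\xi\mid a_i\beta=\beta\}/\pm .
\]

\begin{lem}\label{lem:split}
Let $\xi$ be a degenerate weak minimum.
\begin{enumerate}
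\item The set $\Pi^-(\xi)$ is nonempty and consists of pairwise orthogonal roots.
\item For each $I\subset\Pi^-(\xi)$ one can split off from $\xi$, below its level, minima with roots $I$. Every minimum that can be split off below $\xi$ has its root in $\Pi^-(\xi)$.
\item Each of these minima is adjacent to one of the points into which the rest of $\xi$ decomposes. All those points are real, and none is an extremum.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:orth} the roots are orthogonal, and Proposition \ref{prop:move} applies to the factorization $v_i=s_I\cdot(s_Iv_i)$. The points split off are extrema by \eqref{eq:sign}. Suppose that one of them is a maximum, and put it lowest. Lemma \ref{lem:top} then shows that $\xi$ is $-x^{2j}-y^2$, which is not a weak minimum. The last assertion of (2) is \eqref{eq:sign}.

To see that $\Pi^-(\xi)\neq\emptyset$, add a small positive definite quadratic form at $\xi$. By versality we get a function in $X(\xi)$ with a minimum. After a generic perturbation, no non-real critical point has a real value. By Lemma \ref{lem:adj} the minimum can then be lowered below all the levels of this function, and its root lies in $\Pi^-(\xi)$.

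For (3), the adjacency graph of the pieces of $\xi$ is connected, since $R_\xi$ is irreducible. Each of its edges joins one of the minima to one of the remaining points. Now apply Lemma \ref{lem:adj}.
\end{proof}

\begin{lem}\label{lem:tree}
Suppose that a real critical point $\xi$ splits into saddles on one level and extrema on another. Then the adjacency graph of these points is the Dynkin diagram of $\xi$. If it has a trivalent vertex, that vertex is an extremum.
\end{lem}
\begin{proof}
The roots of the points form a basis of the root lattice of $R_\xi$, and the graph is connected. The Coxeter element of $R_\xi$ is $v=s_Is_J$, where $I$ and $J$ correspond to the two levels. Let $G$ be the Gram matrix of the basis. Then $s_I+s_J=2-G$, so $2+v+v^{-1}=(2-G)^2$. Taking traces, we see that the graph has $\ell(v)+\tr v$ edges.

The same computation applies to the Dynkin diagram, so our graph is also a tree. A positive definite tree is a Dynkin diagram, and it is that of $\xi$ because the lattices agree. A trivalent saddle could be merged with its three neighbours into a point of index $2$, which is impossible.
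\end{proof}

\section{The complement of the caustic}

\subsection{Known cases}
\begin{prop}[{\cite{Se1,Se2}, see \cite[Theorem 1]{Va}}]\label{prop:Sedykh}
For the real singularities of types $A_\mu$, $D_\mu$ and $E_6$, every component of $X\setminus\mathcal C$ is contractible or homotopy equivalent to a circle.\qed
\end{prop}

\subsection{The case of $E_7$ and $E_8$}
From now on $f$ is $x^3+xy^3$ or $x^3+y^5$, and $X=X(f)$. The indices are $-1$ and $0$ respectively, so $\mu-\ind f=8$ in both cases.

\begin{defn}
Let $X_{p,q}$ be the set of $\lambda\in X$ together with a set of $p$ minima and $q$ maxima of $F_\lambda$, called \emph{marked}. Let $U_{p,q}\subset X_{p,q}$ be the subset where all unmarked real critical points are saddles. Let $S_{p,q}\subset X_{p,q}$ be the subset where one unmarked real critical point has type $D_4^-$ and the others are saddles.
\end{defn}

The projection $X_{p,q}\to X$ makes $X_{p,q}$ an oriented $\mu$-manifold, and $X\setminus\mathcal C$ is the disjoint union of the open sets $U_{p,q}$. Put
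\[
\sigma=p+q-\ind f .
\]
Counting indices and multiplicities, we see that a function in $U_{p,q}$ has $\sigma$ saddles and $4-\sigma$ pairs of non-real critical points. So we assume $\sigma\le4$.

Similarly, a function in $S_{p,q}$ has $\sigma-2$ saddles and $3-\sigma$ such pairs. Thus $S_{p,q}$ is a manifold of dimension $\mu-3$, and it is empty unless $\sigma\in\{2,3\}$. No $F_\lambda$ has two points of type $D_4^-$, since each contributes $6$ to $\mu-\ind f$ and every other critical point contributes a nonnegative amount.

\begin{thm}\label{thm:reduction}
We have $H_j(X_{p,q},U_{p,q})\cong H_c^{\mu-j-1}(S_{p,q})$ for all $j$.
\end{thm}
We prove this in Section \ref{sec:proof1}.

\begin{thm}\label{thm:main}
The space $U_{p,q}$ has the homology of a circle if $\sigma\in\{2,3\}$, and that of a point if $\sigma\in\{0,1,4\}$.
\end{thm}
We prove this in Section \ref{sec:proof2}. Table \ref{tab:count} lists the number of pairs $(p,q)$ for each $\sigma$.

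\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
$\sigma$ & $0$ & $1$ & $2$ & $3$ & $4$\\\hline\hline
$E_7$ & $0$ & $1$ & $2$ & $3$ & $4$\\\hline
$E_8$ & $1$ & $2$ & $3$ & $4$ & $5$\\\hline
homology of $U_{p,q}$ & point & point & circle & circle & point\\\hline
\end{tabular}
\vspace{5pt}
\caption{Number of components with $\sigma$ saddles}\label{tab:count}
\end{table}

\begin{cor}\label{cor:conj}
The groups $H_0$ and $H_1$ of $X\setminus\mathcal C$ are $\ZZ^{10}$ and $\ZZ^5$ for $E_7$, and $\ZZ^{15}$ and $\ZZ^7$ for $E_8$. All higher homology groups vanish.\qed
\end{cor}

Together with Proposition \ref{prop:Sedykh}, this shows that for every real simple singularity the homology of the complement of the caustic is free and vanishes above degree one.

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:proof1}

Put $Y=X_{p,q}$ and $Z=Y\setminus U_{p,q}$. By duality, $H_j(Y,U_{p,q})\cong H_c^{\mu-j}(Z)$.

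In two variables, a real critical point which is not a saddle is a weak minimum or a weak maximum. Let $Z^-\subset Z$ be the closed set of functions with an unmarked weak minimum, and put $Z^+=Z\setminus Z^-$. A function in $Z^+$ has an unmarked weak maximum and no unmarked weak minimum.

Let $Y_k\subset Y$ be the set where the non-real critical points have total multiplicity $2k$. The unions $Y_0\cup\dots\cup Y_k$ are closed, so we may study each $Y_k$ separately. We use the following consequence of the Leray spectral sequence and proper base change. If all fibres of a continuous map of locally compact Hausdorff spaces have $H_c^*=0$, then so does its source. Note that $H_c^*$ vanishes on any product with a half-open interval as a factor.

\subsection{Raising the minima}
Let $m$ be an unmarked minimum of $\lambda\in Y_k$. Some level above $m$ carries a point adjacent to $m$. Otherwise $m$ could be raised above all levels, and Lemma \ref{lem:top} would give $\ind f=1$. We call the lowest such level the \emph{stop} of $m$, and its distance from $F_\lambda(m)$ the \emph{depth} of $m$.

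By Lemma \ref{lem:adj}, the points with which $m$ merges at its stop are real and are not extrema. In particular they are unmarked. It also follows that
\begin{equation}\label{eq:indep}
\text{two minima whose closed intervals from value to stop meet are not adjacent.}
\end{equation}
Hence raising one minimum, up to and including its stop, does not change the stop of any other.

Let $\Phi_\tau\colon Y_k\to Y_k$ raise every unmarked minimum by $\tau$ or by its depth, whichever is smaller. Put $\pi^-(\lambda)=\Phi_\tau(\lambda)$ for $\tau$ large. Lowering the unmarked maxima defines $\pi^+\colon Y_k\to Y_k$ in the same way.

\begin{lem}\label{lem:cont}
The maps $\pi^\pm$ are continuous.
\end{lem}
\begin{proof}
Consider the local product structure at a point of $Y_k$. In it, $Y_k$ is defined by the condition that all critical points in the factors $X(\xi)$ with $\xi$ real remain real. As long as a trajectory of $\Phi$ stays in the product neighbourhood, $\Phi$ acts factor by factor.

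On the factor of an unmarked minimum it is a translation. On the factor of a degenerate real point it does not enlarge the interval spanned by the critical values, by Lemma \ref{lem:top}. Since $LL$ is proper, points close to the origin of that factor stay close to it for all time. On the other factors $\Phi$ is the identity.

Now let $\lambda_n\to\lambda$ in $Y_k$. Consider the set of $\tau_0\ge0$ such that $\Phi_\tau(\lambda_n)\to\Phi_\tau(\lambda)$ uniformly for $\tau\le\tau_0$. The description above, applied at $\Phi_{\tau_0}(\lambda)$, shows that this set is open and closed. So it contains every $\tau_0$. Finally, the depths are bounded by the diameter of the set of critical values, which is locally bounded.
\end{proof}

Let $\nu\in Y_k$ have no unmarked minimum. Let $\Pi^-(\nu)$ be the union of the sets $\Pi^-(\xi)$ over its unmarked weak minima $\xi$. For $\beta\in\Pi^-(\xi)$, let $\delta_\beta\in(0,\infty]$ be the distance from the level of $\xi$ to the nearest lower level whose root system is not orthogonal to $\beta$.

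\begin{lem}\label{lem:box}
The depths of the minima give a homeomorphism
\[
(\pi^-)^{-1}(\nu)\cong\prod_{\beta\in\Pi^-(\nu)}[0,\delta_\beta).
\]
The analogous statement holds for $\pi^+$ and $\Pi^+(\nu)$.
\end{lem}
\begin{proof}
Let $\pi^-(\lambda)=\nu$, and let $m$ be an unmarked minimum of $\lambda$ with root $\beta$. Raise all other unmarked minima to their stops, and raise $m$ to just below its stop. This shows that $m$ is split off from a weak minimum $\xi$ of $\nu$. So $\beta\in\Pi^-(\xi)$ by Lemma \ref{lem:split}. By \eqref{eq:indep}, the depth $d_\beta$ of $m$ is less than $\delta_\beta$. Put $d_\beta=0$ for those $\beta\in\Pi^-(\nu)$ which do not occur. The levels and labels of $\lambda$ are determined by $\nu$ and $d=(d_\beta)$, and hence so is $\lambda$.

Conversely, let $d$ lie in the product. Split off the minima with $d_\beta>0$ and lower them by $d_\beta$. If two of them pass each other, then they come from the same level of $\nu$, or one of them passes the level of the other. In both cases they are orthogonal, so the lowering is unobstructed. By Lemma \ref{lem:split}(3), the result lies in $Y_k$, has no other unmarked minima, and is sent to $\nu$.

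We have obtained a continuous bijection from the product to the fibre. As $d_\beta\to\delta_\beta$, either a critical value tends to $-\infty$, or the minimum merges with a point below it, which is non-real by Lemma \ref{lem:adj}. In both cases the function leaves every compact subset of $Y_k$. So the bijection is proper, and hence a homeomorphism.
\end{proof}

\begin{lem}\label{lem:Zminus}
We have $H_c^*(Z^-)=0$.
\end{lem}
\begin{proof}
If $\lambda\in Z^-\cap Y_k$, then $\nu=\pi^-(\lambda)$ has an unmarked weak minimum. So $\Pi^-(\nu)\ne\emptyset$ by Lemma \ref{lem:split}, and the whole fibre over $\nu$ lies in $Z^-$. By Lemma \ref{lem:box} this fibre has $H_c^*=0$. Hence $H_c^*(Z^-\cap Y_k)=0$ for all $k$.
\end{proof}

\subsection{Lowering the maxima}
Lowering maxima may create weak minima, and this is where $D_4^-$ enters.

\begin{lem}\label{lem:Zplus}
We have $H_c^i(Z^+)\cong H_c^{i-1}(S_{p,q})$.
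\end{lem}
\begin{proof}
We compute the fibres of $\pi^+\colon Z^+\cap Y_k\to Y_k$. Let $\nu$ be in the image. Every unmarked weak minimum of $\nu$ is also a weak maximum, for otherwise it would be present in the whole fibre. By Lemma \ref{lem:box}, the fibre is a product $\prod_\xi\Omega_\xi$ over the unmarked weak maxima $\xi$ of $\nu$, of which there is at least one. Here
\[
\Omega_\xi\subset\prod_{\beta\in\Pi^+(\xi)}[0,\delta_\beta)
\]
consists of those $d$ for which no piece of $\xi$ is a weak minimum. This condition depends only on $J=\{\beta\mid d_\beta>0\}$. We call $J$ \emph{allowed} if it holds.

Suppose that the Hessian of $\xi$ is nonzero. Then it has a negative eigenvalue, and so has the Hessian of every piece. Thus every $J$ is allowed, and $H_c^*(\Omega_\xi)=0$.

Suppose that the Hessian of $\xi$ is zero and that some $J$ is allowed. The pieces then have negative eigenvalues, so every larger set is allowed, and in particular $\Pi^+(\xi)$ is. Split off all of $\Pi^+(\xi)$. The remaining points are real and are not maxima, by Lemma \ref{lem:split}(3). None of them is a degenerate weak maximum either. Indeed, a maximum split off from it could be raised past the other maxima by Lemma \ref{lem:adj}, and it would give a new element of $\Pi^+(\xi)$. So the remaining points are saddles.

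By Lemma \ref{lem:tree}, these saddles and maxima form the Dynkin diagram $\Gamma$ of $\xi$. It has type $D$ or $E$, and its trivalent vertex $\beta_0$ is a maximum. For an arbitrary $J$, the pieces left on the level of $\xi$ correspond to the components of $\Gamma\setminus J$.
\begin{itemize}
\item A component containing $\beta_0$ has type $D$ or $E$. The piece has zero Hessian, so it is a weak minimum.
\item Any other component has type $A$. The piece is a saddle, or a weak maximum with nonzero Hessian, so it is not a weak minimum.
\end{itemize}
Thus $J$ is allowed if and only if $\beta_0\in J$, and
\[
\Omega_\xi=(0,\delta_{\beta_0})\times\prod_{\beta\ne\beta_0}[0,\delta_\beta).
\]
This has $H_c^*=0$ unless $\beta_0$ is the only maximum in $\Gamma$. In that case $\xi$ has type $D_4$ and index $-2$, so it is $D_4^-$. Conversely, $D_4^-$ splits into one maximum and three saddles on one level: move its three real branches into general position. So for $D_4^-$ the set $\Omega_\xi$ is an open interval.

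We conclude that the fibre over $\nu$ is an open interval if $\nu\in S_{p,q}$, and that it has $H_c^*=0$ otherwise. The set $S_{p,q}$ is locally closed and lies in a single $Y_k$. The exact sequences of $H_c^*$ therefore give
\[
H_c^*(Z^+)\cong H_c^*(\widetilde S),\qquad \widetilde S=Z^+\cap(\pi^+)^{-1}(S_{p,q}).
\]
Near $S_{p,q}$ we have the local product structure, and raising the new maximum further is the flow of a smooth vector field. Hence $\pi^+$ and the depth identify $\widetilde S$ with an open subset of $S_{p,q}\times(0,\infty)$ whose fibres are nonempty intervals. This gives $H_c^i(\widetilde S)\cong H_c^{i-1}(S_{p,q})$.
\end{proof}

Lemmas \ref{lem:Zminus} and \ref{lem:Zplus} give $H_c^{\mu-j}(Z)\cong H_c^{\mu-j-1}(S_{p,q})$, which proves Theorem \ref{thm:reduction}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

\begin{prop}\label{prop:contr}
The manifold $X_{p,q}$ is contractible for $\sigma\le4$, and $S_{p,q}$ is contractible for $\sigma\in\{2,3\}$.
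\end{prop}

Granting this, Theorem \ref{thm:reduction} gives $\widetilde H_{j-1}(U_{p,q})\cong H_c^{\mu-j-1}(S_{p,q})$. The right hand side is $\ZZ$ if $\sigma\in\{2,3\}$ and $j=2$, and it is zero otherwise. This is Theorem \ref{thm:main}. We prove the proposition in four cases.

\subsection{Case of $X_{p,q}$ with $p+q\le2$}\label{ss:two}
Consider the larger family
\[
F=x^3+A(y)x^2+B(y)x+C(y),\qquad\deg A\le1 .
\]
For $E_7$, the polynomial $B$ is a monic cubic and $\deg C\le4$. For $E_8$, we have $\deg B\le3$ and $C$ is a monic quintic. The substitutions $x\mapsto x+t_1+t_2y$, $y\mapsto y+t_3$ identify this family with $X\times\RR^3$. So we may work in it.

Fix the positions of the marked points. The condition that they be critical is a system of independent affine equations on $F$. The condition on the Hessians is open and convex. An open subset of an affine bundle with convex fibres is homotopy equivalent to its image in the base. Hence $X_{p,q}$ is homotopy equivalent to the set of positions which occur.

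Let the points be $(x_1,y_1)$ and $(x_2,y_2)$ with $y_1\ne y_2$. Choose $A$ so that $F_{xx}$ has the required signs, and $B$ so that $F_x=0$ at both points. Then choose the four free coefficients of $C'$ so that $F_y=0$ and $F_{yy}$ is large with the required sign at both points. So all such positions occur, as does every position of a single point.

Now let $y_1=y_2$. On this line $F$ is a monic cubic in $x$. So one point is a minimum, the other is a maximum, and the minimum has the larger $x$. Conversely, every such position occurs. We choose $A(y_1)$ and $B(y_1)$ to make $F_x=0$ at both points. We then choose $B'(y_1)$ and $C'(y_1)$ to make $F_y=0$, and $B''(y_1)$ and $C''(y_1)$ to make $F_{yy}$ large with the required signs.

For two extrema of the same kind, the set of positions is therefore $\{y_1<y_2\}$. For a minimum and a maximum, it is the product of a plane and a slit plane. So $X_{p,q}$ is contractible whenever $p+q\le2$.

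\subsection{Case of $S_{p,q}$ with $\sigma=2$}
Take $A=0$. A point of type $D_4$ has $F_{xx}=6x=0$. We translate it to the origin, subtract the critical value and rescale $y$. This gives
\[
F=x^3-3xy^2(b_0+b_1y)+C(y),\qquad C'(y)=y^2(e_0+e_1y+e_2y^2),
\]
where $(b_1,e_2)=(1,0)$ for $E_7$ and $e_2=1$ for $E_8$. The origin has type $D_4^-$ if and only if $e_0^2<36b_0^3$. By weighted homogeneity we may put $b_0=1$, so that $|e_0|<6$. These normalizations do not change the homotopy type.

The other critical points are the points $(x,y)=(ty,y)$ with
\begin{equation}\label{eq:crit}
t^2=1+b_1y,\qquad e_0+e_1y+e_2y^2=9t^3-3t .
\end{equation}
We require that exactly one pair of them be non-real and that the real ones be simple. The real ones are then extrema, by the index count. An extremum is a minimum if and only if $x>0$.

Suppose that $b_1\ne0$. Eliminating $y$ gives a monic polynomial
\[
K(t)=\begin{cases}
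t^3-\frac13t-\frac19\bigl(e_1(t^2-1)+e_0\bigr) & \text{for }E_7,\\[2pt]
(t^2-1)^2+b_1e_1(t^2-1)+b_1^2(e_0-9t^3+3t) & \text{for }E_8 .
\end{cases}
\]
It satisfies $K(t_0)=K(-t_0)$, where $t_0=1/\sqrt3$. The inequality $|e_0|<6$ says that $K(-1)<0<K(1)$ for $E_7$, and that $K(1)<0<K(-1)$ for $E_8$. Every monic polynomial of the right degree with these properties arises exactly once for $E_7$, and exactly once for each sign of $b_1$ for $E_8$.

Our requirement therefore reads
\[
K=(t-r)g\ \text{ for }E_7,\qquad K=(t-r)(t-r')g\ \text{ for }E_8,
\]
where $|r|<1<r'$ and $g$ is a monic quadratic which is positive on $\RR$. The equation $K(t_0)=K(-t_0)$ prescribes the ratio $g(t_0)/g(-t_0)$, and this ratio can be any positive number. So the possible $g$ form a nonempty open interval if $|r|>t_0$, and there are none otherwise. Thus each choice of the signs of $r$ and $b_1$ gives a contractible set.

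The kind of each extremum is read off from $x=t(t^2-1)/b_1$. For $E_7$, the sets $r<0$ and $r>0$ are $S_{1,0}$ and $S_{0,1}$. For $E_8$, the two sets with $r<0$ lie in $S_{2,0}$ and $S_{0,2}$, and the two sets with $r>0$ lie in $S_{1,1}$.

It remains to consider $b_1=0$ for $E_8$. Here \eqref{eq:crit} becomes $t=\pm1$ and $y^2+e_1y+e_0=\pm6$. The upper sign gives one minimum and one maximum. The lower sign must give no real solution. So this locus lies in $S_{1,1}$, and it is the convex set
\[
|e_0|<6,\qquad e_1^2<4(e_0+6).
\]
Hence $S_{2,0}$ and $S_{0,2}$ are contractible. The manifold $S_{1,1}$ is cut by a contractible hypersurface into two contractible parts, so it is contractible as well.

\subsection{Case of $\sigma=4$}\label{ss:four}
Put $n=\mu-4$. There is a function in $X$ with $n$ minima and four saddles \cite[Sections 2.6 and 2.7]{Va}. By Lemma \ref{lem:adj} we can move its minima to the lowest level. Saddles on consecutive levels are not adjacent, since $A_2$ has index $0$. So we can move the saddles to one level.

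By Lemma \ref{lem:tree} the roots may be taken to be simple roots $\alpha_i$, which we number as in Bourbaki. Thus $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_\mu$ form a chain, and $\alpha_2$ is attached to $\alpha_4$. The saddles are $\alpha_2,\alpha_3,\alpha_5,\alpha_7$. The minima are the first $n$ of
\[
\beta_1=\alpha_4,\qquad\beta_2=\alpha_6,\qquad\beta_3=\alpha_1,\qquad\beta_4=\alpha_8 .
\]
By \eqref{eq:sign}, complex conjugation between the two levels is the identity. So $a$ is the product of the reflections in the minima, and $ac$ is the product of the reflections in the saddles.

Hence $\Pi^-(f)=\{\beta_1,\dots,\beta_n\}$, and $\Pi^+(f)$ consists of the roots orthogonal to $\alpha_2,\alpha_3,\alpha_5,\alpha_7$. By Lemma \ref{lem:orth} there are at most $n$ of these up to sign. They are $\theta_1,\dots,\theta_n$, the highest roots of the subdiagrams $D_4\subset D_6\subset E_7\subset E_8$. Observe that $\theta_j$ involves the simple root $\beta_i$ if and only if $i\le j$.

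Let $N\subset X_{p,q}$ be the open set where the marked minima lie to the left, and the marked maxima to the right, of the real parts of all unmarked critical values. Contract the unmarked critical values linearly to their mean. By Proposition \ref{prop:LL} this lifts to a deformation retraction of $N$ onto the functions in $N$ with a single unmarked critical value.

Such a function is obtained from $f$ by splitting off minima $\beta_i$, $i\in I$, and then maxima $\theta_j$, $j\in J$. After the first step, the remaining root system is spanned by the simple roots other than the $\beta_i$ with $i\in I$. By Lemma \ref{lem:split}, the second step is possible exactly when all the $\theta_j$ with $j\in J$ lie in it. This means that
\begin{equation}\label{eq:adm}
j<i\qquad\text{for all }i\in I,\ j\in J .
\end{equation}
For given $I$ and $J$, these functions form a convex set. So $N$ is a disjoint union of contractible sets $N(I,J)$. They are indexed by the pairs $I,J\subset\{1,\dots,n\}$ with $|I|=p$ and $|J|=q$ which satisfy \eqref{eq:adm}.

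Call a marked minimum (resp.\ maximum) \emph{blocked} if it cannot be lowered (resp.\ raised) indefinitely. By Lemma \ref{lem:adj}, this happens only when it runs into non-real critical points with a real value. Let $\mathcal B\subset X_{p,q}$ be the set where some marked point is blocked.

Consider the smooth flow on $X_{p,q}$ which lowers the marked minima and raises the marked maxima at unit speed. It is defined for all positive times exactly on $X_{p,q}\setminus\mathcal B$. It preserves $N$ and carries every point of $X_{p,q}\setminus\mathcal B$ into $N$. Therefore $\mathcal B$ is closed, and
\begin{equation}\label{eq:N}
N\hookrightarrow X_{p,q}\setminus\mathcal B\quad\text{is a homotopy equivalence.}
\end{equation}

Now let $\sigma=4$, so that $p+q=n$. The unmarked critical points have total multiplicity $4$ and total index $-4$, so they are four saddles. Hence $X_{p,q}=U_{p,q}$ and $\mathcal B=\emptyset$. The only pair satisfying \eqref{eq:adm} is
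\[
I=\{q+1,\dots,n\},\qquad J=\{1,\dots,q\}.
\]
So $X_{p,q}$ is contractible. By Remark \ref{rem:convex} it is a convex set, on which the roots of the critical points are constant.

\subsection{Case of $\sigma=3$}
Here $p+q=n-1$. We treat $S_{p,q}$ first. Its functions have no non-real critical points, so the flow above shows that $S_{p,q}\simeq S_{p,q}\cap N$.

For a function in $S_{p,q}\cap N$, the saddle and the point of type $D_4^-$ are not adjacent, since no simple point has index $-3$. So $S_{p,q}\cap N(I,J)$ is convex. It is nonempty exactly when the single unmarked level in the retract of $N(I,J)$ carries a point of type $D_4^-$ and a saddle.

We claim that this happens if and only if $I$ can be enlarged and $J$ can be enlarged, each without violating \eqref{eq:adm}. The condition is necessary, since $D_4^-$ can give off either a minimum or a maximum. Conversely, the condition says that the unmarked level carries a weak minimum and a weak maximum. If these were different points, we could produce a function with $n+1$ extrema, which is impossible. So the level carries a point with zero Hessian, whose multiplicity is at least $4$. The level has total multiplicity $5$ and total index $-3$. Hence this point is $D_4^-$ and the other one is a saddle.

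Exactly one pair satisfies the condition, namely $I=\{q+2,\dots,n\}$ and $J=\{1,\dots,q\}$. So $S_{p,q}$ is contractible.

We turn to $X_{p,q}$. For $E_7$ it was treated in Section \ref{ss:two}, so let $f$ be $E_8$. A function in $\mathcal B$ has three marked points, three saddles, and one non-real pair with a real value. The functions of this kind form a smooth hypersurface. Its components are convex by Remark \ref{rem:convex}, and $\mathcal B$ is a union of some of them. By \eqref{eq:N}, the space $X_{p,q}$ is homotopy equivalent to a graph whose vertices are the pairs $(I,J)$ and whose edges are the components of $\mathcal B$.

We now describe the edges. Only one marked point can be blocked, since two blocked points could be merged with the pair into a point of index $2$. Suppose that it is a minimum. Merging it with the pair gives a point of type $x^4+y^2$, which we can split into two minima and a saddle. The result is a function in $U_{p+1,q}$ with a saddle adjacent to two minima $\beta_i$ and $\beta_{i'}$.

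Conversely, let such a saddle be given. The functions in which it has merged with the two minima form a face of the convex set $U_{p+1,q}$. Near this face we have the local model
\[
x^4+t_2x^2+t_1x+y^2,
\]
and $\{t_1=0,\ t_2>0\}$ determines a single component of $\mathcal B$. On each of the half-planes $t_1>0$ and $t_1<0$, the global minimum stays nondegenerate and unblocked. For $t_2<0$ it is $\beta_i$ on one side and $\beta_{i'}$ on the other. So if $(I,J)$ is the pair belonging to $U_{p+1,q}$, this edge joins $(I\setminus\{i\},J)$ to $(I\setminus\{i'\},J)$. In the same way, the remaining edges come from saddles adjacent to two maxima in $U_{p,q+1}$.

It remains to find the saddles for $\sigma=4$. Their roots lie in the span of the simple roots other than the $\beta_i$ with $i\in I$. By \eqref{eq:sign} they are orthogonal to the $\beta_i$ with $i\notin I$. These conditions define a space of dimension $4$. The roots in it are pairwise orthogonal by Lemma \ref{lem:orth}, so they are exactly the four saddles. Table \ref{tab:saddles} lists them, with $\alpha_{234}=\alpha_2+\alpha_3+\alpha_4$ and so on.

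\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & extrema & saddles & pairs of the same kind joined by a saddle\\\hline\hline
$U_{4,0}$ & $\beta_1,\beta_2,\beta_3,\beta_4$ & $\alpha_2,\ \alpha_3,\ \alpha_5,\ \alpha_7$ & $\beta_1\beta_3,\ \beta_1\beta_2,\ \beta_2\beta_4$\\\hline
$U_{3,1}$ & $\beta_2,\beta_3,\beta_4,\theta_1$ & $\alpha_{234},\ \alpha_{245},\ \alpha_{345},\ \alpha_7$ & $\beta_2\beta_3,\ \beta_2\beta_4$\\\hline
$U_{2,2}$ & $\beta_3,\beta_4,\theta_1,\theta_2$ & $\alpha_{234},\ \alpha_{24567},\ \alpha_{34567},\ \alpha_{2344556}$ & $\beta_3\beta_4,\ \theta_1\theta_2$\\\hline
\end{tabular}
\vspace{5pt}
\caption{Case of $E_8$. Each listed pair is joined by exactly one saddle.}\label{tab:saddles}
\end{table}

For $X_{3,0}$, the vertices are the four $3$-element subsets of $\{1,2,3,4\}$. The first row of the table gives three edges, and they form a path.

For $X_{2,1}$, the vertices are
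\[
(\{2,3\},\{1\}),\qquad(\{2,4\},\{1\}),\qquad(\{3,4\},\{1\}),\qquad(\{3,4\},\{2\}).
\]
The edges are $\beta_2\beta_3$ and $\beta_2\beta_4$ from the second row, and $\theta_1\theta_2$ from the third. They join $(\{3,4\},\{1\})$ to each of the other three vertices.

Both graphs are trees. The symmetry $F(x,y)\mapsto-F(-x,-y)$ gives the result for $X_{0,3}$ and $X_{1,2}$. This completes the proof of Proposition \ref{prop:contr} and of Theorem \ref{thm:main}.\qed

\section{The winding number of the saddles}

Identify $\RR^2$ with $\CC$, and let $z_1,\dots,z_\sigma$ be the saddles of a function in $U_{p,q}$. Following \cite[Section 1]{Va}, define the \emph{winding number} to be the pull-back of the generator of $H^1(\CC^*)$ under the map
\[
U_{p,q}\longrightarrow\CC^*,\qquad\lambda\longmapsto\prod_{i\ne j}(z_i-z_j).
\]

\begin{cor}\label{cor:winding}
For $E_7$ and $E_8$, the winding number generates $H^1(U_{p,q})$.
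\end{cor}
\begin{proof}
By Theorem \ref{thm:main} we may assume that $\sigma\in\{2,3\}$, and then $H^1(U_{p,q})\cong\ZZ$. It suffices to find a loop on which the winding number is $\pm1$.

Take a point of $S_{p,q}$, which is nonempty by Proposition \ref{prop:contr}. In a suitable local complex coordinate $\zeta$, the point of type $D_4^-$ is $\operatorname{Re}(\zeta^3/3)$. Using the local product structure, keep the other factors fixed and deform this point as
\[
\operatorname{Re}\bigl(\zeta^3/3-\varepsilon e^{\sqrt{-1}\,t}\zeta\bigr),\qquad0\le t\le2\pi,
\]
with $\varepsilon>0$ small. The real critical points of this deformation are the two saddles $\zeta=\pm(\varepsilon e^{\sqrt{-1}\,t})^{1/2}$, so the loop lies in $U_{p,q}$. These two saddles make a half-turn around each other. The third saddle, if there is one, stays away from them. Hence the winding number is $\pm1$.
\end{proof}

\end{document}
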